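\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{hypo}[theo]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oL}{\overline{\Lambda}}

\begin{document}
\title{Sharp criteria for Malthusian behavior and Darwinian optimality in an asymmetric size-structured branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the branching process of Cloez, de Saporta and Roget, in which sister cells differ in size and in elongation rate. When the division rate $B$ has limits at zero and infinity, we give a necessary and sufficient condition for Malthusian behavior at exponential speed. If the larger daughter is the faster one, we make this condition explicit and show that the perfect sizer has the lowest fitness. We then settle the first-order effect of asymmetry for $B(x)=x^k$. Speeding up the larger daughter at the expense of her sister is beneficial for every size ratio if and only if $k\le2$, and it is harmful for every size ratio if $k\ge3$. Only $k=1$ was known. For sublinear rates we prove that the benefit persists for an asymmetry of any amplitude, and we show that this fails for $k>4/3$.
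\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior and the fitness of a population of cells that divide asymmetrically. The model is due to Cloez, de Saporta and Roget \cite{CSR}. It reflects measurements on \emph{E.~coli}, where two sisters differ in size at birth (morphological asymmetry) and in elongation rate (physiological asymmetry). A cell has a size $x>0$ and a status $p\in\{0,1\}$, and cells obey the following rules independently:
\begin{itemize}
\item the size grows exponentially at rate $\alpha_p>0$;
\item at rate $B(x)$, the cell is replaced by two daughters with traits $(\theta_0x,0)$ and $(\theta_1x,1)$, where $\theta_0,\theta_1>0$ and $\theta_0+\theta_1=1$.
\end{itemize}

Two main results are proved in \cite{CSR}. The first, Theorem 2.2 there, relies on \cite{BCGM}. It states that if $\alpha_0\ne\alpha_1$, $B(0+)=0$ and $B(\infty)=\infty$, then the mean population grows like $e^{\lambda t}$ and its profile stabilizes exponentially fast. The second, Theorem 2.4 there, is for $B(x)=x$. It states that the fitness $\lambda$ increases when an infinitesimal amount of elongation rate is moved from the smaller daughter to the larger one. A closing remark suggests that the same should hold for $B(x)=x^k$ with $k\le1$.

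For growth-fragmentation models with one type of cell, Malthusian behavior has been characterized through the return times of an auxiliary Markov process \cite{BW,Be,Ca}, and Lyapunov criteria are given in \cite{CGY,VW}. Rat and Tournus \cite{RT} allow finitely many growth rates under equal mitosis and prove convergence by entropy methods. The effect of such heterogeneity on fitness is studied numerically in \cite{Ol} and by expansions around explicit models in \cite{BMMA}. Exact formulas for constant growth or uniform fragmentation are found in \cite{DRT}. In \cite{Ol,RT,DRT}, the size-dependent division rate is given per unit of size, whereas here it is given per unit of time. We know of no extension of either theorem of \cite{CSR} for the present model.

We sharpen both theorems. First, we allow finite positive limits for $B$ and characterize Malthusian behavior (Theorem~\ref{th:malthus}). When the larger daughter is the faster one, a lower bound on the fitness turns this into an explicit and optimal condition on the two limits (Theorem~\ref{th:sizer}). Second, we find the exact range of the Darwinian statement for power laws, which is $k\le2$ (Theorem~\ref{th:local}). Under steep size control the conclusion is reversed, and it is the \emph{smaller} daughter that should grow faster. Finally, we pass from infinitesimal to arbitrary asymmetry for all sublinear rates (Theorem~\ref{th:global}). This last result is not known to be optimal: it covers $k\le1$ and fails for $k>4/3$, and we leave the exponents in between open.

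Section~\ref{se:main} sets the notation and states the results. Section~\ref{se:malthus} treats the Malthusian behavior, and Section~\ref{se:darwin} treats the variations of the fitness. No result of \cite{CSR} is used in the proofs.

\section{Definition of the model and main results}\label{se:main}

\subsection{Asymmetric branching process}

We label the statuses so that $\theta_0\ge\theta_1$, with $\alpha_0\ge\alpha_1$ if $\theta_0=\theta_1$. We write $\ell_p=\log(1/\theta_p)$, $\oa=\max_p\alpha_p$ and $\ua=\min_p\alpha_p$. The following is assumed throughout.

\begin{hypo}
The function $B$ is positive and continuous on $(0,\infty)$. It has limits $b_0\in[0,\infty)$ at $0$ and $b_\infty\in(0,\infty]$ at $\infty$.
\end{hypo}

Under $\E_{y,p}$, a cell starts with trait $(y,p)$ and has size $Y_t=ye^{\alpha_pt}$. Its lifetime $\tau$ and its size at division $X=Y_\tau$ are given by
\begin{equation}\label{eq:X}
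\int_y^{X}B(u)\,\frac{du}{u}=\alpha_p\cE,
\end{equation}
where $\cE$ always denotes a standard exponential variable.

Let $M_tf(z)$ be the expected sum of $f$ over the cells alive at time $t$, starting from one cell of trait $z$. There is no explosion, since sizes are bounded above on bounded time intervals. With $Sf(x)=f(\theta_0x,0)+f(\theta_1x,1)$, the generator of $(M_t)$ is
\[
\A f(x,p)=\alpha_px\,\partial_xf(x,p)+B(x)\big(Sf(x)-f(x,p)\big).
\]
We also use the next-generation operator, which acts on functions of the size:
\[
K_\mu H(x)=\sum_p\E_{\theta_px,p}\big[e^{-\mu\tau}H(X)\big].
\]

A \emph{supersolution at level $\mu$} is a positive function $W$, locally Lipschitz in $x$, such that $\A W\le\mu W$ almost everywhere. In the manner of \cite{BNV}, we define the \emph{fitness} $\lambda$ as the infimum of the levels of supersolutions. The choice $W(x,p)=x$ gives $\lambda\le\oa$.

\subsection{Eigenelements and spectral gap}

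Let $V$ be continuous and positive. We call the model \emph{Malthusian}, with weight $V$ and exponent $\lambda'\in\mathbb R$, if there are constants $C,\omega>0$, a function $0<h\le CV$ and a measure $\gamma$ such that $\gamma(V)<\infty$, $\gamma(h)=1$ and
\begin{equation}\label{eq:gap}
\big|e^{-\lambda't}M_tf-h\,\gamma(f)\big|\le Ce^{-\omega t}V\qquad\text{for all }t\ge0\text{ and }|f|\le V.
\end{equation}
It then follows that $M_th=e^{\lambda't}h$ and $\gamma M_t=e^{\lambda't}\gamma$.

For $0<b<\infty$ and $q\in\mathbb R$, let $\kappa_b(q)$ be the Perron eigenvalue of the $2\times2$ matrix
\begin{equation}\label{eq:matrix}
\big((\alpha_pq-b)\mathbf 1_{p=j}+b\,\theta_j^q\big)_{p,j}.
\end{equation}
Set $\kappa_0(q)=\max_p\alpha_pq$. Set $\kappa_\infty(q)=-\infty$ for $q>1$ and $\kappa_\infty(q)=+\infty$ otherwise. Finally, let
\[
\Lambda(b)=\inf_q\kappa_b(q),\qquad \oL=\max\big(\Lambda(b_0),\Lambda(b_\infty)\big).
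\]
Thus $\Lambda(0)=\Lambda(\infty)=-\infty$. For other values of $b$ the infimum is attained, because $\kappa_b(q)$ dominates the diagonal entries of \eqref{eq:matrix}.

\begin{theo}\label{th:malthus}
Suppose that $\alpha_0\ne\alpha_1$. The model is Malthusian for some weight if and only if $\lambda>\oL$. In that case the exponent is $\lambda$, and one may take
\[
V=x^{q_0}\mathbf 1_{x\le1}+x^{q_\infty}\mathbf 1_{x>1}
\]
for any $q_0,q_\infty$ with $\kappa_{b_0}(q_0)<\lambda$ and $\kappa_{b_\infty}(q_\infty)<\lambda$.
\end{theo}

To make the criterion explicit, we need a lower bound on $\lambda$. If $\alpha_0>\alpha_1$, define $\lambda_*$ and $\pi$ by
\begin{equation}\label{eq:sizer}
\theta_0^{\lambda_*/\alpha_0}+\theta_1^{\lambda_*/\alpha_1}=1,\qquad \pi_p=\theta_p^{\lambda_*/\alpha_p}.
\end{equation}
This is the Euler--Lotka equation of the \emph{perfect sizer}, in which all cells divide at the same size (see \cite{BMMA} for equations of this kind). If $\alpha_0<\alpha_1$, set $\lambda_*=\ua$ and $\pi_p=\theta_p$. In both cases $\lambda_*\ge\ua$, and we put $b_*=\sum_p\pi_p\alpha_p\big/\sum_p\pi_p\ell_p$.

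\begin{theo}\label{th:sizer}
Suppose that $\alpha_0\neq\alpha_1$ and $b_0<b_*<b_\infty$.
\begin{itemize}
\item[(i)] We have $\lambda>\lambda_*$. Hence the model is Malthusian whenever $\oL\le\lambda_*$.
\item[(ii)] Let $\alpha_0>\alpha_1$. The infimum of $\lambda$ over the division rates with limits $b_0$ and $b_\infty$ is $\max(\lambda_*,\oL)$. All these rates give a Malthusian model if and only if $\oL\le\lambda_*$.
\end{itemize}
\end{theo}

Taking $q=0$ and $q=2$ gives $\Lambda(b)\le\min(b,\,2\oa-2\theta_0\theta_1b)$. So (i) applies as soon as $b_0$ is small and $b_\infty$ is large, whatever $B$ does in between. For $(b_0,b_\infty)=(0,\infty)$ we recover \cite[Theorem 2.2]{CSR}, now with any $q_0<\lambda/\oa$ and $q_\infty>1$. We do not claim that the bound in (i) is optimal when $\alpha_0<\alpha_1$.

\subsection{Darwinian optimality}

In this subsection $(b_0,b_\infty)=(0,\infty)$. As in \cite{CSR}, write $\alpha_0=\alpha-\epsilon$, $\alpha_1=\alpha+\epsilon$ and $\theta=\theta_0$. When $\epsilon=0$ we have $\lambda=\alpha$. Thus $\partial_\epsilon\lambda<0$ means that it pays to speed up the larger daughter.

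\begin{theo}\label{th:local}
Let $\theta\in(1/2,1)$. The derivative $\partial_\epsilon\lambda$ exists at $\epsilon=0$, and it has the following properties there.
\begin{itemize}
\item[(i)] There is $k_*(\theta)\in(2,3)$ such that, for $B(x)=x^k$, it is negative if $k<k_*(\theta)$, zero if $k=k_*(\theta)$ and positive if $k>k_*(\theta)$.
\item[(ii)] We have $k_*(\theta)\to2$ as $\theta\to1$. Hence, for $B(x)=x^k$, it is negative for all $\theta$ if and only if $k\le2$.
\item[(iii)] It is negative if $\xi\mapsto\log B(e^\xi)$ is concave with slopes at most $2$. It is positive if this function is convex with slopes at least $3$.
\end{itemize}
\end{theo}

Our last result is not perturbative, and it includes $\theta=1/2$.

\begin{theo}\label{th:global}
Let $\alpha_0>\alpha_1$.
\begin{itemize}
\item[(i)] If $(\alpha+B(x))/x$ is nonincreasing, then $\lambda>\alpha$ for all $\theta\in[1/2,1)$.
\item[(ii)] If $B(x)=x^k$ and $3-2k<\alpha_1/\alpha_0<k-1$, then $\lambda<\alpha$ for $\theta$ close enough to $1$.
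\end{itemize}
\end{theo}

Part (i) covers all concave rates, and in particular $x^k$ for $k\le1$. Ratios as in (ii) exist exactly when $k>4/3$. So for $4/3<k\le2$, a small asymmetry in favor of the larger daughter always helps, but a large one can do harm.

\section{Malthusian behavior: eigenelements of the semigroup}\label{se:malthus}

We begin with a comparison lemma. We then prove Theorem~\ref{th:malthus} in Section~\ref{ss:malthus} and Theorem~\ref{th:sizer} in Section~\ref{ss:sizer}.

\subsection{Comparison with supersolutions}

Let $\psi\ge0$ be a continuous function of the size with compact support. We write $M^\psi$ for the mean semigroup when cells are, in addition, removed at rate $\psi$.

\begin{lemm}\label{lem:duhamel}
Let $W>0$ be locally Lipschitz and let $g$ be continuous and of constant sign. If $(\A-\psi)W\le\mu W+g$, then
\[
e^{-\mu t}M_t^\psi W\le W+\int_0^te^{-\mu s}M^\psi_sg\,ds.
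\]
A supersolution at level $\mu$ satisfies $K_\mu SW\le SW$. If $\A W=\mu W$ and $W$ is bounded by a power of $x$ near $0$, then $M_tW=e^{\mu t}W$.
\end{lemm}

\begin{proof}
Put $\Sigma_t=\exp\big(-\int_0^t(\mu+B+\psi)(Y_s)ds\big)$. Differentiating $\Sigma_tW(Y_t,p)$ gives
\[
\Sigma_tW(Y_t,p)+\int_0^t\Sigma_s\,B\,SW(Y_s)\,ds\le W(Y_0,p)+\int_0^t\Sigma_s\,g(Y_s,p)\,ds.
\]
For $g=\psi=0$, letting $t\to\infty$ gives the second claim. For the first claim, iterate the inequality over $n$ generations, drop the nonnegative term for the births in generation $n$, and let $n\to\infty$.

The mean number of these births before time $t$ is at most $C^n/n!$, and their sizes lie in $[\theta_1^nY_0,e^{\oa t}Y_0]$. Under the last assumption the dropped term therefore tends to $0$, and equality holds.
\end{proof}

In particular, \eqref{eq:gap} always implies
\begin{equation}\label{eq:le}
\lambda'\le\lambda.
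\end{equation}
Indeed, $\gamma$ charges some compact set $\cC$, and a supersolution at level $\mu$ gives $M_t\mathbf 1_\cC\le Ce^{\mu t}W$.

We will also use that the process is \emph{irreducible}. From any trait, a series of quick divisions followed by a period of growth leads to any given open set with positive probability.

\subsection{Proof of Theorem~\ref{th:malthus}}\label{ss:malthus}

\subsubsection{Lyapunov functions and the eigenfunction}

Suppose that $\lambda>\oL$, and take $q_0,q_\infty$ as in the theorem. We replace $V$ by an equivalent smooth positive weight, equal to $x^{q_0}v^0_p$ near $0$ and to $x^{q_\infty}v^\infty_p$ near $\infty$. Here $v^0$ and $v^\infty$ are the Perron vectors of the corresponding matrices \eqref{eq:matrix}, or $(1,1)$ when the limit of $B$ is $0$ or $\infty$. The upper limits of $\A V/V$ at $0$ and $\infty$ are then at most $\kappa_{b_0}(q_0)$ and $\kappa_{b_\infty}(q_\infty)$.

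Define $V'$ in the same way with exponents $q_0+\eta$ and $q_\infty-\eta$, where $\eta>0$ is small. Then $V'/V\to0$ at both ends. Moreover, there are $a<\lambda$ and a function $\psi$, positive exactly on a bounded interval $(1/n,n)$, such that
\begin{equation}\label{eq:lyap}
\A V\le(a+\psi)V,\qquad \A V'\le(a+\psi)V'.
\end{equation}

\begin{lemm}\label{lem:h}
There are $\lambda'\ge\lambda$ and a continuous function $0<h\le CV'$ such that $M_th=e^{\lambda't}h$.
\end{lemm}

\begin{proof}
We use the Birman--Schwinger reduction to a compact operator. For $\mu>a$, let $G_\mu=\int_0^\infty e^{-\mu t}M_t^\psi dt$. Lemma~\ref{lem:duhamel} gives $G_\mu V'\le V'/(\mu-a)$. For $f$ continuous on $\cC=[1/n,n]\times\{0,1\}$, let $u=G_\mu(\psi f)$, and let $T_\mu f$ be the restriction of $u$ to $\cC$. Conditioning on the first event gives
\[
u(Y_0,p)=\int_0^\infty\Sigma_t\,(\psi f+B\,Su)(Y_t,p)\,dt.
\]
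Hence $u$ is locally Lipschitz and $(\mu+\psi-\A)u=\psi f$. This equation bounds the Lipschitz constant of $u$ on $\cC$ by a multiple of $\|f\|_\infty$, so $T_\mu$ is compact. By irreducibility, it maps nonzero nonnegative functions to positive ones.

By the Krein--Rutman theorem, the spectral radius $r(\mu)$ is an eigenvalue of $T_\mu$ with a positive eigenfunction $f$. For this $f$, the function $u$ is positive and
\[
\A u=\mu u+(r(\mu)-1)\psi f.
\]
The definition of $\lambda$ thus forces $r(\mu)>1$ for $a<\mu<\lambda$. The compact operators $T_\mu$ depend continuously on $\mu$ in norm and tend to $0$ as $\mu\to\infty$. So $r$ is continuous, and $r(\lambda')=1$ for some $\lambda'\ge\lambda$. Take $h$ to be the corresponding $u$ and apply Lemma~\ref{lem:duhamel}.
\end{proof}

\subsubsection{Doeblin minoration and sufficiency}

As in \cite{CSR}, the smoothing comes from $\alpha_0\ne\alpha_1$.

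\begin{lemm}\label{lem:doeblin}
Let $\cC$ be compact. For all large $T$, the measures $\delta_zM_T$, $z\in\cC$, dominate a common nonzero measure.
\end{lemm}

\begin{proof}
Let the ancestor $(x,p)$ divide at time $s\le1$. Let her daughter of status $0$ divide at age $u\le T-1$, and let the resulting cell of status $1$ be alive at time $T$. The logarithm of its size is
\[
\log(\theta_0\theta_1x)+(\alpha_p-\alpha_1)s+\alpha_1T+(\alpha_0-\alpha_1)u.
\]
For large $T$, as $u$ varies, this covers an interval that does not depend on $(x,p)\in\cC$ or on $s$. The density of $(s,u)$ on this event is bounded below, because $B$ is positive and continuous. A change of variable in $u$ concludes the proof.
\end{proof}

We use Harris' theorem in the following form \cite[Theorem 1.2]{HM}. Let $P$ be a Markov kernel and let $U\ge0$ satisfy $PU\le U/2+A$. Suppose that $P(z,\cdot)$ dominates a fixed nonzero measure on $\{U\le5A\}$. Then $P$ has a unique invariant probability $\Pi$, with $\Pi(U)<\infty$, and for some $r<1$ one has $|P^nf-\Pi(f)|\le Cr^n(1+U)$ whenever $|f|\le1+U$.

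Consider the Markov semigroup $P_tf=e^{-\lambda't}M_t(hf)/h$ and the function $U=V/h$. This function is bounded away from $0$, and it has compact sublevel sets since $h\le CV'$. By \eqref{eq:lyap} we have $\A V\le aV+Ch$, so Lemma~\ref{lem:duhamel} gives
\[
P_tU\le e^{-(\lambda'-a)t}U+A,
\]
with $A$ independent of $t$. By Lemma~\ref{lem:doeblin}, Harris' theorem applies to $P_T$ for $T$ large. Writing $P_t=P_sP_T^n$ with $0\le s<T$, we obtain \eqref{eq:gap} with $\gamma=\Pi/h$. Finally, $\lambda'=\lambda$ by \eqref{eq:le}. This proves sufficiency.

\subsubsection{Necessity}

\begin{lemm}\label{lem:sub}
Let $b\in\{b_0,b_\infty\}$ be finite and positive, let $\mu<\Lambda(b)$, and let $\cC\subset(0,\infty)$ be compact. There is a nonzero continuous function $F\ge0$, supported in an interval $[x_-,x_+]\subset(0,\infty)$ with $[\theta_1x_-,x_+]\cap\cC=\emptyset$, such that $K_\mu F\ge\varrho F$ for some $\varrho>1$. In particular, $\lambda\ge\oL$.
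\end{lemm}

\begin{proof}
Consider the measure $m_L=\sum_p\int_0^Lbe^{-(\mu+b)t}\delta_{\alpha_pt-\ell_p}\,dt$ and its transform $\hat m_L(q)=\int e^{qy}m_L(dy)$. Suppose that $\hat m_\infty(q)\le1$ for some $q$. Then $v_p=1/(\mu+b-\alpha_pq)$ is positive, and \eqref{eq:matrix} maps $v$ to a vector bounded by $\mu v$. This gives $\kappa_b(q)\le\mu$, which is excluded.

For large $L$ the sets $\{\hat m_L\le1\}$ are compact, and they decrease to the empty set. We may therefore fix $L$ with $\min_q\hat m_L(q)=\varrho^3>1$. At the minimizer $q$, the measure $\varrho^{-3}e^{qy}m_L(dy)$ is the law of a bounded centered variable $\zeta$.

Let $\varphi(\xi)=(1-\xi^2/R^2)_+^2$. For large $R$ we have $\E\varphi(\xi+\zeta)\ge\varphi(\xi)/\varrho$ for all $\xi$. For $|\xi|\ge0.8R$ this is Jensen's inequality, since $\varphi$ is convex on each component of $\{|\xi|\ge R/\sqrt3\}$. For $|\xi|\le0.8R$ it holds because $\varphi(\xi+\zeta)/\varphi(\xi)\to1$ uniformly.

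Put $F(x)=x^q\varphi(\log(x/x_*))$, with $x_*$ close to the end at which $B\to b$. For the daughters of a cell with size in the support of $F$, the density of $\tau$ on $[0,L]$ is then at least $be^{-bt}/\varrho$. Hence $K_\mu F\ge\varrho F$.

A supersolution at level $\mu$ would give $\varrho^nF\le K_\mu^nF\le C\,SW$ for all $n$, which is impossible. Hence $\lambda\ge\Lambda(b)$.
\end{proof}

Assume now that \eqref{eq:gap} holds. Choose a compact set of sizes $\cC$ with $\gamma(h\mathbf 1_{\cC^c})\le1/4$, and put $Qf=e^{-\lambda'T}M_T(f\mathbf 1_{\cC^c})$. Then
\[
QV\le\gamma(V)h+Ce^{-\omega T}V,\qquad Qh\le h/4+Ce^{-\omega T}V.
\]
For $T$ large, the function $U=V+4\gamma(V)h$ therefore satisfies $QU\le U/2$. Let $\widetilde M_t$ count only the cells whose ancestral line has avoided $\cC$. We obtain $\widetilde M_tV\le Ce^{(\lambda'-\eta)t}V$ with $\eta=(\log2)/T$.

Suppose that $\lambda'\le\oL$. Take $\mu\in(\lambda'-\eta,\lambda')$ and $F$ as in Lemma~\ref{lem:sub}, and set $K'f=K_\mu(f\mathbf 1_{[x_-,x_+]})$. A line of descent whose division sizes all lie in $[x_-,x_+]$ avoids $\cC$. So, at a point where $F(x)>0$,
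\[
\infty=\sum_{n\ge1}\varrho^nF(x)\le\sum_{n\ge1}(K')^nF(x)\le\int_0^\infty e^{-\mu t}S\widetilde M_t(BF)(x)\,dt<\infty.
\]
This contradiction and \eqref{eq:le} give $\lambda\ge\lambda'>\oL$. The sufficiency part then applies, and comparing the two expansions of $M_t$ on a large compact set gives $\lambda'=\lambda$. Theorem~\ref{th:malthus} is proved. \qed

\subsection{Proof of Theorem~\ref{th:sizer}}\label{ss:sizer}

\subsubsection{An entropy bound}

Let $\pi$ be any positive probability on $\{0,1\}$. We follow one line of descent. Given $X_{n-1}=x$, draw a status $P_n$ with law $\pi$, and let $(\tau_n,X_n)$ be the lifetime and division size of a cell born with trait $(\theta_{P_n}x,P_n)$. The next lemma is a bound of Donsker--Varadhan type, and it allows $\alpha_0=\alpha_1$.

\begin{lemm}\label{lem:chain}
Suppose that $b_0<\sum_p\pi_p\alpha_p/\sum_p\pi_p\ell_p<b_\infty$. Then $(X_n)$ has a unique invariant probability. In the stationary regime, the numbers $d_p=\E[\log(X_1/X_0)\mid P_1=p]$ are finite, and
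\begin{equation}\label{eq:chain}
\sum_p\pi_pd_p=0,\qquad\alpha_p\,\E[\tau_1\mid P_1=p]=\ell_p+d_p,\qquad\lambda\,\E\tau_1\ge\sum_p\pi_p\log\frac1{\pi_p}.
\end{equation}
\end{lemm}

\begin{proof}
The chain is Feller. At an end where $B\to b$, the mean increment of $\log X_n$ tends to $\sum_p\pi_p(\alpha_p/b-\ell_p)$. This limit is positive at $0$ (infinite if $b_0=0$) and negative at $\infty$. As $X_0\to0$, the overshoot $\E\log^+X_1$ stays bounded, and it tends to $0$ if $b_0>0$.

Hence the drift of $|\log x|$ is bounded above, and it is at most a negative constant outside a compact set. A Feller chain with such a drift has an invariant probability \cite[Theorem 12.3.4]{MT}. The transition law from $x$ has a positive density on $(\theta_1x,\infty)$, so this probability is unique and the stationary chain is ergodic.

The increment $\log(X_1/X_0)=\alpha_{P_1}\tau_1-\ell_{P_1}$ is bounded below. Apply stationarity to $\log X$ truncated at $\pm N$ and let $N\to\infty$. Fatou's lemma shows that the increment is integrable, and dominated convergence shows that it is centered. This gives the first two relations.

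Let $W$ be a supersolution at level $\mu$. By Lemma~\ref{lem:duhamel}, $SW(X_n)\prod_{j\le n}e^{-\mu\tau_j}/\pi_{P_j}$ is a nonnegative supermartingale given $X_0$, so it is almost surely bounded. By stationarity, $n^{-1}\log SW(X_n)\to0$ in probability. The ergodic theorem then gives $\sum_p\pi_p\log(1/\pi_p)-\mu\,\E\tau_1\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sizer} (i)]
Let $\alpha_0>\alpha_1$. With the same $\cE$ in \eqref{eq:X}, the daughter of status $0$ divides at a strictly larger size than her sister. Hence $d_0>0>d_1$, and so $\sum_p\pi_pd_p/\alpha_p<0$. By \eqref{eq:chain} and \eqref{eq:sizer},
\[
\E\tau_1<\sum_p\frac{\pi_p\ell_p}{\alpha_p}=\frac1{\lambda_*}\sum_p\pi_p\log\frac1{\pi_p}.
\]
If $\alpha_0<\alpha_1$, we have instead $\ua\,\E\tau_1<\E[\alpha_{P_1}\tau_1]=\sum_p\theta_p\ell_p$. In both cases the last part of \eqref{eq:chain} gives $\lambda>\lambda_*$.
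\end{proof}

When $\alpha_0=\alpha_1=\alpha$ and $(b_0,b_\infty)=(0,\infty)$, the choice $\pi_p=\theta_p$ gives $\lambda=\alpha$ in the same way.

\subsubsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{th:sizer} (ii)]
We know that $\lambda>\lambda_*$ and $\lambda\ge\oL$. Given $\mu>\lambda_*$ with $\mu\ge\oL$, it suffices to build a rate $B$ with the prescribed limits and a supersolution $W$ at level $\mu$. Indeed, if $\oL>\lambda_*$, the choice $\mu=\oL$ then gives a model that is not Malthusian, by Theorem~\ref{th:malthus}.

We choose $W$ first. For $0<b<\infty$, let $V_b=x^qv_p$, where $\kappa_b(q)=\Lambda(b)$ and $v$ is the Perron vector. Put $V_0=1$ and $V_\infty=x^2$. Fix $\mu'\in(\lambda_*,\mu)$, sizes $x_1<x_2<\theta_1$ and a small $\delta>0$. Set
\[
W=V_{b_0}\ \text{ on }(0,x_1],\qquad W=\delta x^{\mu'/\alpha_p}\ \text{ on }[x_2,1],
\]
and let $\log W$ be affine in $\log x$ on $[x_1,x_2]$. Since $\mu'>\lambda_*$, we have $SW(1)<\delta$. Hence $SW<\delta$ on $[1,x_3]$ for some $x_3\in(1,1/\theta_0)$.

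Take $C$ so large that $CV_{b_\infty}\ge\sup_{[\theta_1,1]}W$ on $[\theta_1,x_3]$. Set $W=CV_{b_\infty}$ on $[x_3,\infty)$. On $[1,x_3]$, use any Lipschitz interpolation with $\delta\le W\le CV_{b_\infty}$.

Call $\beta>0$ admissible at $x$ if $\alpha_px\partial_xW+\beta(SW-W)\le\mu W$ for both $p$. We have the following.
\begin{itemize}
\item On $(0,x_1]$, the value $b_0$ is admissible (all small values are, if $b_0=0$). This remains true slightly beyond $x_1$, because $W$ decreases steeply there when $\delta$ is small.
\item On $(x_1,1)$ we have $\alpha_px\partial_xW\le\mu'W$, so small values are locally admissible.
\item Near $[1,x_3]$ we have $SW<W$, so large values are admissible.
\item On $(x_3,\infty)$ we have $SW\le C\,SV_{b_\infty}$, so $b_\infty$ is admissible (all large values are, if $b_\infty=\infty$).
\end{itemize}
Admissibility is a convex condition on $\beta$. A partition of unity thus yields a positive continuous admissible function $B$ with the required limits.
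\end{proof}

\section{Variations of the principal eigenvalue}\label{se:darwin}

From now on $(b_0,b_\infty)=(0,\infty)$. We first describe the eigenmeasure and compute $\partial_\epsilon\lambda$. We then study power laws, and we end with asymmetries of finite amplitude.

\subsection{The eigenmeasure and a general formula for the derivative}

Let $\epsilon\ne0$. By Section~\ref{se:malthus}, $\ua<\lambda\le\oa$ and $\gamma$ has finite moments of all real orders. By irreducibility it has full support. Let $\nu(dx)=B(x)\gamma(dx\times\{0,1\})$.

\begin{lemm}\label{lem:nu}
The measure $\nu$ has finite moments of all real orders, and $\nu K_\lambda=\nu$. Moreover, for $f\ge0$,
\begin{equation}\label{eq:nu}
\gamma(f)=\int\nu(dx)\sum_p\E_{\theta_px,p}\int_0^\tau e^{-\lambda t}f(Y_t,p)\,dt.
\end{equation}
\end{lemm}

\begin{proof}
For $q>1$ we have $\A x^q\le q\oa x^q-(1-\theta_0^q-\theta_1^q)Bx^q$. Integrating the inequality of Lemma~\ref{lem:duhamel} against $\gamma$ gives $\nu(x^q)<\infty$. The other moments are finite because $B$ is bounded near $0$.

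Let $N_tf(y,p)=\E_{y,p}[f(Y_t,p)\mathbf 1_{\tau>t}]$. Splitting at the last division gives $M_tf=N_tf+\int_0^tM_{t-s}(B\,SN_sf)\,ds$. For bounded $f$, integrate against $e^{-\lambda t}\gamma$ and let $t\to\infty$ to get \eqref{eq:nu}. The formula extends to all $f\ge0$ by monotone convergence. Taking $f=BH$ gives $\nu K_\lambda=\nu$.
\end{proof}

For the identity function $\mathrm{id}$ and any $\mu$, we have
\begin{equation}\label{eq:mass}
K_\mu\mathrm{id}(x)=x+\sum_p(\alpha_p-\mu)\,\E_{\theta_px,p}\int_0^\tau e^{-\mu t}Y_t\,dt.
\end{equation}

Consider the stationary chain of Lemma~\ref{lem:chain} with $\epsilon=0$ and $\pi_p=\theta_p$, and set
\[
D=d_0-d_1,\qquad g=\frac{\ell_1}{\theta_0}-\frac{\ell_0}{\theta_1}.
\]
The number $D$ is the mean logarithmic gap between the division sizes of two sisters.

\begin{lemm}\label{lem:deriv}
Let $\theta>1/2$. At $\epsilon=0$,
\[
\partial_\epsilon\lambda=\frac{\theta_0\theta_1}{\theta_0\ell_0+\theta_1\ell_1}\,(g-2D).
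\]
\end{lemm}

\begin{proof}
Let $0<|\epsilon|\le\alpha/8$, so that $|\alpha_p-\lambda|\le2|\epsilon|\le\alpha/4$. Let $m_p=\int x\,\gamma(dx\times\{p\})$. Integrating \eqref{eq:mass} with $\mu=\lambda$ against $\nu$ gives $\sum_p(\alpha_p-\lambda)m_p=0$, that is,
\begin{equation}\label{eq:quot}
\frac{\lambda-\alpha}{\epsilon}=\frac{m_1-m_0}{m_0+m_1}.
\end{equation}
The probability $\nu_\epsilon=x\nu(dx)/\nu(\mathrm{id})$ is invariant for the kernel
\[
\widehat K_\epsilon f(x)=\sum_p\theta_p\,\E_{\theta_px,p}\big[e^{(\alpha_p-\lambda)\tau}f(X)\big],
\]
and \eqref{eq:nu} gives
\begin{equation}\label{eq:mp}
\frac{m_p}{\nu(\mathrm{id})}=\theta_p\int\nu_\epsilon(dx)\,\E_{\theta_px,p}\int_0^\tau e^{(\alpha_p-\lambda)t}dt.
\end{equation}

The following estimates are uniform in $\epsilon$. Since $B\to\infty$, the lifetime of a cell of size at least $1$ has bounded exponential moments of every order. Adding the time needed to reach size $1$ gives $\E_{y,p}e^{\alpha\tau/4}\le C(1+y^{-1/2})$.

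Next, for $U=x+1/x$,
\[
\widehat K_\epsilon U(x)=x^{-1}\sum_p\E_{\theta_px,p}\big[e^{-\lambda\tau}(1+X^2)\big].
\]
As $x\to0$, the lifetime tends to infinity in probability while $X$ has bounded moments, so $\widehat K_\epsilon U/U\to0$. As $x\to\infty$, we have $X/(\theta_px)\to1$ in $L^2$, so $\limsup\widehat K_\epsilon U/U\le\theta_0^2+\theta_1^2<1$. Thus $\widehat K_\epsilon U\le rU+C$ with $r<1$. Since $\nu_\epsilon(U)$ is finite, it is at most $C/(1-r)$.

The family $(\nu_\epsilon)$ is therefore tight, and $1+x^{-1/2}$ is uniformly integrable for it. For bounded continuous $f$, the function $\widehat K_\epsilon f$ and the integrand in \eqref{eq:mp} converge locally uniformly as $\epsilon\to0$. Both are bounded by $C(1+x^{-1/2})$. Every limit point of $\nu_\epsilon$ is thus invariant for $\widehat K_0$, which is the kernel of our chain. By uniqueness and \eqref{eq:chain}, the quantity \eqref{eq:mp} tends to $\theta_p(\ell_p+d_p)/\alpha$. It remains to insert $d_0=\theta_1D$ and $d_1=-\theta_0D$ in \eqref{eq:quot}.
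\end{proof}

\subsection{The case $B(x)=x^k$ and proof of Theorem~\ref{th:local}}

Let $(\Theta_j)$ be independent, with $\Theta_j=\theta_p$ with probability $\theta_p$. Let $(\cE_n)$ be an independent sequence of independent standard exponential variables. Put
\[
Z_k=\sum_{n\ge0}(\Theta_1\cdots\Theta_n)^k\cE_n,\qquad\text{so that}\qquad Z_k\overset{d}{=}\Theta^kZ_k+\cE.
\]
This affine equation is studied in \cite{GRZ}, and it is used for $k=1$ in \cite{CSR}. Define
\[
\chi(w)=\E\frac{w}{w+\cE},\qquad D_k=\int_{\theta_1}^{\theta_0}\E\chi(t^kZ_k)\,\frac{dt}t.
\]
The function $\chi$ is increasing and concave. Almost surely, $t^kZ_k$ is continuous and strictly decreasing in $k$. Hence \emph{$D_k$ is continuous and strictly decreasing in $k$}.

\begin{lemm}\label{lem:compare}
If $\log B(e^\xi)$ is concave with slopes at most $k$, then $D\ge D_k$. If it is convex with slopes at least $k>0$, then $D\le D_k$. In particular, $D=D_k$ for $B(x)=x^k$.
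\end{lemm}

\begin{proof}
In both cases $B$ is bounded by a positive power of $x$ near $0$, so $\Gamma(x)=\int_0^xB(u)\,du/(\alpha u)$ is finite. Equation \eqref{eq:X} reads $\Gamma(X)=\Gamma(y)+\cE$, and it gives $\partial\log X/\partial\log y=B(y)/B(X)$. Therefore
\[
D=\int_{\theta_1}^{\theta_0}\E\Big[\E_{tX_0,0}\frac{B(tX_0)}{B(X)}\Big]\frac{dt}{t}.
\]

In the concave case, $B(ux)/B(x)$ is nondecreasing in $x$ for $u\le1$, and hence so is $\Gamma/B$. This gives $\E_{y,0}[B(y)/B(X)]\ge\chi(\Gamma(y))$. The bound on the slopes gives $\Gamma(tx)\ge t^k\Gamma(x)$ for $t\le1$. Thus $\Gamma(X_n)\ge\theta_{P_n}^k\Gamma(X_{n-1})+\cE_n$, and by iteration the stationary variable $\Gamma(X_0)$ stochastically dominates $Z_k$. Hence $D\ge D_k$. In the convex case all these inequalities are reversed.
\end{proof}

It remains to compare $2D_k$ with $g$. We write $\rho=\theta_0/\theta_1>1$ and $c=\theta_0\theta_1<1/4$, so that
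\[
g=(1+1/\rho)\log(1+\rho)-(1+\rho)\log(1+1/\rho).
\]

\begin{lemm}\label{lem:two}
For every $\theta\in(1/2,1)$, we have $2D_2>g$.
\end{lemm}

\begin{proof}
\emph{Step 1: a common integral representation.} Let $Z=cZ_2$ and $\phi(v)=\E e^{-vZ}=\mathbb P(\cE/Z>v)$. Set
\[
w(v)=\frac{v}{v+1/\rho}-\frac{v}{v+\rho}=\frac{\rho-1/\rho}{v+1/v+\rho+1/\rho}.
\]
Integrating in $t$ in the definition of $D_2$ gives
\[
2D_2=\E\log\frac{\rho+\cE/Z}{1/\rho+\cE/Z}=\int_0^\infty(1-\phi(v))\,w(v)\,\frac{dv}v.
\]
A direct integration gives $g=\int_1^\infty(1-1/v)\,w(v)\,dv/v$. Since $w(v)=w(1/v)$,
\begin{equation}\label{eq:fold}
2D_2-g=\int_1^\infty\Big(1+\frac1v-\phi(v)-\phi(1/v)\Big)w(v)\,\frac{dv}v.
\end{equation}

\emph{Step 2: a bound that does not depend on $\theta$.} We claim that
\[
\phi(v)\le\bar\phi(v):=\frac{3+u}{3(1+u)^2},\qquad u=v/5.
\]
The affine equation gives $(1+cv)\phi(v)=\E\phi(\Theta^2v)$. Let $\Omega=(1+\theta_0^2u)(1+\theta_1^2u)=1+(1-2c)u+c^2u^2$. Using $\theta_0^3+\theta_1^3=1-3c$, we find
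\[
3\,\E\bar\phi(\Theta^2v)=\frac{3+(1+3c)u+(3c-7c^2)u^2+c^3u^3}{\Omega^2}.
\]
Expanding, we obtain
\begin{multline*}
\frac{3(1+u)^2\Omega^2}{cu^2}\Big[(1+cv)\bar\phi(v)-\E\bar\phi(\Theta^2v)\Big]
=5(2-7c)+(12-54c+77c^2)u\\
+(2-11c+54c^2-57c^3)u^2+c^2(9-19c+15c^2)u^3+5c^4u^4.
\end{multline*}
All five coefficients are positive for $0<c\le1/4$. The second has negative discriminant, and the third is at least $2-11c+39c^2$, which also has negative discriminant.

It follows that $e=(\phi-\bar\phi)_+$ satisfies $e(v)\le\E e(\Theta^2v)$. Since $e$ is bounded, continuous and zero at $0$, iteration gives $e=0$.

\emph{Step 3: conclusion.} The bracket in \eqref{eq:fold} is at least
\[
\Delta(v)=1+\frac1v-\bar\phi(v)-\bar\phi(1/v)=\frac{75+780v+2078v^2-892v^3-25v^4}{3v(5+v)^2(1+5v)^2}.
\]
By Descartes' rule of signs, $\Delta$ has exactly one positive zero $v_0$, and $v_0>1$ because $\Delta(1)>0$. Since $w$ decreases on $[1,\infty)$, we have $\Delta w\ge w(v_0)\Delta$ there. Writing $\bar\phi=\frac1{1+u}-\frac23\frac{u}{(1+u)^2}$, we compute
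\[
\int_1^\infty\Delta(v)\frac{dv}v=1+\int_0^1(1-\bar\phi)\frac{dv}v-\int_1^\infty\bar\phi\,\frac{dv}v=\frac53-\log5>0.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:three}
For every $\theta\in(1/2,1)$, we have $2D_3<g$. For fixed $k>2$, we have $2D_k<g$ when $\theta$ is close to $1$.
\end{lemm}

\begin{proof}
We first show that $\chi(w)\le\bar\chi(w):=\sqrt{w/(w+a)}$, where $a=12/7$. Since $\chi(w)e^{-w}/w=\int_w^\infty e^{-y}dy/y$, it is enough to check that $(1+1/w)\bar\chi-\bar\chi'\ge1$. After squaring, this reads
\[
\big(2w^2+2(1+a)w+a\big)^2-4w(w+a)^3=\tfrac87w^3+\tfrac{52}{49}w^2-\tfrac{528}{343}w+\tfrac{144}{49}\ge0.
\]
It holds because this polynomial exceeds $w^2-2w+2$.

We have $\E Z_3=1/(1-\theta_0^4-\theta_1^4)=1/(2c(2-c))\le2/(7c)$. By Jensen's inequality,
\[
3D_3\le I:=\int_{w_1}^{w_0}\bar\chi(w)\frac{dw}w,\qquad w_0=\frac{2\theta_0^2}{7\theta_1},\quad w_1=\frac{2\theta_1^2}{7\theta_0}.
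\]
Both $I$ and $g$ vanish at $\rho=1$. So it suffices to show that $I'<\frac32g'$, where primes now denote derivatives in $\log\rho$.

On the one hand,
\[
I'=(1+\theta_1)\bar\chi(w_0)+(1+\theta_0)\bar\chi(w_1)=\sum_p\theta_{1-p}\Big(1+\frac{2\theta_p}{(1+\theta_p)^2}\Big)^{-1/2}.
\]
Thus $I'<1$ for all $\rho$. For $\rho\le3$ both $\theta_p$ are at least $1/4$, and $I'\le5/\sqrt{33}<0.88$. On the other hand,
\[
g'=2-\frac{\log(1+\rho)}\rho-\rho\log\Big(1+\frac1\rho\Big)=1-\int_0^1\frac{1-u^2}{1+u^2+u(\rho+1/\rho)}\,du,
\]
which increases with $\rho\ge1$. At $\rho=1$ we get $\frac32g'=3(1-\log2)>0.92$. At $\rho=3$ we get $\frac32g'=3-\log2-\frac92\log\frac43>1.01$. This proves the first claim.

For $k>2$ we have $\E Z_k\le1/(2c)\le1/\theta_1$. Jensen's inequality then gives
\[
D_k\le\int_0^1\min\Big(1,\sqrt{t^k/\theta_1}\Big)\frac{dt}t=\frac{\ell_1+2}k,
\]
whereas $g\sim\ell_1\to\infty$ as $\theta\to1$. This proves the second claim.
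\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
By Lemmas~\ref{lem:two} and~\ref{lem:three} and the monotonicity of $D_k$, the equation $2D_k=g$ has a unique root $k_*(\theta)$. This root lies in $(2,3)$ and tends to $2$ as $\theta\to1$. All the statements on signs now follow from Lemmas~\ref{lem:deriv} and~\ref{lem:compare}.
\end{proof}

\subsection{Finite asymmetry: proof of Theorem~\ref{th:global}}

\begin{proof}[Proof of (i)]
The idea is to treat the discount factor $e^{-\alpha t}$ as an extra hazard. The function $J(y)=y/(\alpha+B(y))$ is nondecreasing by assumption. Define $\Xi_p$ by
\[
\int_{\theta_px}^{\Xi_p}\big(\alpha+B(u)\big)\frac{du}u=\alpha_p\cE.
\]
This is the size of daughter $p$ at the first ring of a clock of rate $\alpha+B$. Hence
\[
\E_{\theta_px,p}\int_0^\tau e^{-\alpha t}Y_t\,dt=\int_0^\infty e^{-\int_0^t(\alpha+B(Y_s))ds}\,Y_t\,dt=\E J(\Xi_p),
\]
and \eqref{eq:mass} becomes
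\[
K_\alpha\mathrm{id}(x)=x+|\epsilon|\,\big(\E J(\Xi_0)-\E J(\Xi_1)\big).
\]

Since $\theta_0\ge\theta_1$ and $\alpha_0>\alpha_1$, we have $\mathbb P(\Xi_0>y)>\mathbb P(\Xi_1>y)$ for all $y>\theta_1x$. Thus $K_\alpha\mathrm{id}(x)\ge x$. The inequality is strict for small $x$, because $J(0+)=0$ and so $J$ is not constant on $(\theta_1x,\infty)$. The measure $\nu$ has full support. If $\lambda\le\alpha$, Lemma~\ref{lem:nu} would therefore give
\[
\nu(\mathrm{id})=\nu(K_\lambda\mathrm{id})\ge\nu(K_\alpha\mathrm{id})>\nu(\mathrm{id}),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $r=\alpha_1/\alpha_0$. The two inequalities on $r$ say exactly that we can choose
\[
0<\beta<\min\Big(1,\frac{1-r^2}{2kr}\Big)\qquad\text{with}\qquad\sigma:=\frac{1+r}2+(k-1)\beta>1.
\]
Suppose that $\lambda\ge\alpha$. Then $s=\lambda/\alpha_0$ lies in $[(1+r)/2,1]$. Let $\bar\nu$ be the probability proportional to $x^s\nu(dx)$. The constants below do not depend on $\theta$.

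For a cell born with size $y$, we have $X^k=y^k+k\alpha_p\cE$ and $e^{-\lambda\tau}X^s\le y^s$. Applying $\nu K_\lambda=\nu$ to $x^{s+k}$ therefore gives
\[
\bar\nu(x^k)\le(\theta_0^{s+k}+\theta_1^{s+k})\,\bar\nu(x^k)+2k\alpha_0.
\]
Since $s+k\ge3/2$, we have $1-\theta_0^{s+k}-\theta_1^{s+k}\ge\theta_1-\theta_1^{3/2}\ge\theta_1/4$. Hence $\bar\nu(x^k)\le C/\theta_1$.

Applying $\nu K_\lambda=\nu$ to $x^s$ gives
\[
1-\theta_0^s=\theta_1^s\int\bar\nu(dx)\,\E_{\theta_1x,1}\,e^{-\lambda(1-r)\tau}.
\]
By the choice of $\beta$, we have $\lambda(1-r)\ge k\alpha_1\beta$. For a cell of status $1$ born with size $y$, this gives
\[
e^{-\lambda(1-r)\tau}\le(y/X)^{k\beta}\le\big(y^k/(k\alpha_1\cE)\big)^\beta.
\]
Moreover, $\E\cE^{-\beta}<\infty$ because $\beta<1$. By Jensen's inequality,
\[
\frac{\theta_1}2\le1-\theta_0^s\le C\,\theta_1^{s+k\beta}\,\bar\nu(x^k)^\beta\le C\,\theta_1^{\sigma}.
\]
Since $\sigma>1$, this is impossible when $\theta_1$ is small.
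\end{proof}

\end{document}
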